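# Directionally convex order beyond shot noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Błaszczyszyn and Yogeshwaran showed that the directionally convex (dcx) order of random measures passes to non-negative shot-noise fields of finite mean. They asked which general dcx functionals it compares. We prove that, under a moment condition not needed for decreasing functionals, it compares:

- every Borel dcx functional of a finite point process;
- every Baire class 1 dcx functional of an arbitrary point process;
- every upper semicontinuous dcx functional of an arbitrary random measure.

The comparison fails for bounded functionals of Baire class 2. For point processes we strengthen the inequality to an exact identity. We also weaken the finite-mean hypothesis of the shot-noise theorem, and show that a closure lemma used in its original proof is false.

## 1. Introduction and results

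### Notation

Let $S$ be a locally compact second countable Hausdorff space. A *bounded* set is a relatively compact Borel set. Let $\mathbf M$ be the cone of Radon measures on $S$, $\mathbf N$ the cone of integer-valued ones, and $\mathbf N_f(B)$ the cone of finite counting measures on $B$. Multiple points are allowed. We write $\mu h=\int h\,d\mu$, $|\mu|$ for the total mass, and $\mu_B$ for the restriction to $B$.

A real function $F$ on such a cone is **dcx** if
$$F(\mu+a+b)-F(\mu+a)-F(\mu+b)+F(\mu)\ge0 \tag{1}$$
for all $\mu,a,b$ in the cone. It is **idcx** or **ddcx** if it is also increasing or decreasing, respectively. Throughout, $\star$ denotes one of these three classes.

Put $D_xF(\mu)=F(\mu+\delta_x)-F(\mu)$ and $D^2_{x,y}=D_xD_y$. On $\mathbf N_f(B)$, condition (1) is equivalent to $D^2F\ge0$. We call $F$ *local* if $F(\mu)=F(\mu_B)$ for some fixed bounded $B$.

Definition (1), with $a,b\ge0$, also applies on $\mathbb N_0^m$, $\mathbb R_+^m$ and $\mathbb R^m$. A Borel function on $\mathbb R^m$ is dcx exactly when it is supermodular and convex in each variable, and it is then continuous.

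Following [1], random measures satisfy $\Lambda_1\le_\star\Lambda_2$ if
$$\mathbb Ef(\Lambda_1(A_1),\dots,\Lambda_1(A_m))\le \mathbb Ef(\Lambda_2(A_1),\dots,\Lambda_2(A_m)) \tag{2}$$
for all bounded $A_i$ and all Borel $f:\mathbb R^m\to\mathbb R$ of class $\star$ for which both sides are finite. The idcv order of [1] is the reverse of the ddcx order.

### Previous results

Extending work of Miyoshi [4] on stationary Cox processes, the main theorem of Błaszczyszyn and Yogeshwaran [1] is the following.

> If $\Lambda_1\le_\star\Lambda_2$ and $h_1,\dots,h_m\ge0$ are Borel, then $(\Lambda_1h_i)_{i\le m}\le_\star(\Lambda_2h_i)_{i\le m}$. For $\star=\mathrm{dcx}$ it is assumed that all $\mathbb E\Lambda_jh_i$ are finite.

They asked whether (2) implies $\mathbb EF(\Lambda_1)\le\mathbb EF(\Lambda_2)$ for all dcx functionals $F$, and if not, what regularity suffices [1, §§3.5 and 7].

To my knowledge this question has remained open, and the shot-noise theorem is still the best general result of its kind; see the survey [3]. Later work supplied further ordered processes and compared particular characteristics [2, 5]. Related functional comparisons are known for the convex order of processes [6] and for one-dimensional diffusions [7].

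### New results

Let $\mathcal H$ be a countable, possibly empty, family of Borel functions $S\to[0,\infty)$. Put
$$\mathbf M_{\mathcal H}=\{\mu\in\mathbf M:\mu h<\infty\text{ for all }h\in\mathcal H\},\qquad \mathbf N_{\mathcal H}=\mathbf N\cap\mathbf M_{\mathcal H}.$$
Give these cones the separable metrizable topology generated by the vague topology and the maps $\mu\mapsto\mu h$, $h\in\mathcal H$. In this way any countable family of shot noises can be made continuous. A function is of *Baire class 1* if it is a pointwise limit of a sequence of continuous functions. Pointwise limits of sequences of these form *Baire class 2*.

**Theorem 1.** *Let $\Lambda_1\le_\star\Lambda_2$ take values in $\mathbf M_{\mathcal H}$, and let $F$ be a Borel functional of class $\star$. Assume that $F$ is decreasing, or that for some $C>0$, $p\ge1$ and Borel $w:S\to[0,\infty)$,*
$$|F(\mu)|\le C(1+\mu w)^p\ \text{ for all }\mu,\qquad \mathbb E(\Lambda_jw)^p<\infty\quad(j=1,2). \tag{3}$$
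*Then $\mathbb EF(\Lambda_1)\le\mathbb EF(\Lambda_2)$ in each of the following cases.*

*(a) The $\Lambda_j$ are point processes, and $F((\Lambda_j)_{B_n})\to F(\Lambda_j)$ a.s. for $j=1,2$ and some bounded $B_n\uparrow S$. This holds for every Borel $F$ if the processes are a.s. finite or $F$ is local.*

*(b) The $\Lambda_j$ are point processes and $F$ is of Baire class 1 on $\mathbf N_{\mathcal H}$.*

*(c) The $\Lambda_j$ are arbitrary random measures and $F$ is upper semicontinuous on $\mathbf M_{\mathcal H}$.*

*In (a) and (b), $F$ need only be defined on $\mathbf N_{\mathcal H}$. For decreasing $F$ the expectations may equal $-\infty$.*

For example, let $G$ be a Borel field of positive semidefinite matrices with $\Lambda_j(\operatorname{tr}G)<\infty$ a.s. Consider the multi-antenna sum capacity $c(\mu)=\log\det(I+\mu G)$. The functional $-c$ is ddcx, because
$$\partial_s\partial_t\log\det(M+sA+tB)\big|_{s=t=0}=-\operatorname{tr}(M^{-1}AM^{-1}B)\le0$$
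for positive definite $M$ and positive semidefinite $A,B$. Take for $\mathcal H$ the positive and negative parts of the real and imaginary parts of the entries of $G$. Then (c) shows that $\Lambda_1\le_{\rm dcx}\Lambda_2$ implies $\mathbb Ec(\Lambda_1)\ge\mathbb Ec(\Lambda_2)$. Part (a) also covers very irregular functionals, such as minus the dimension over $\mathbb Q$ of the span of a finite configuration in $\mathbb R$.

For point processes the inequality comes from an identity. Let $\mathcal Q$ be the space of local Borel $F:\mathbf N\to\mathbb R$ for which $D_xF(0)$ and $D^2_{x,y}F(\mu)$ are bounded. It contains every bounded local Borel functional.

**Theorem 2.** *Let $\Phi_1,\Phi_2$ be point processes with $\mathbb E\Phi_j(B)^2<\infty$ for bounded $B$, and let $\kappa=\mathbb E\Phi_2^{\otimes2}-\mathbb E\Phi_1^{\otimes2}$ on bounded sets. The following are equivalent, and both hold if $\Phi_1\le_{\rm dcx}\Phi_2$.*

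*(i) $\Phi_1\le_{\rm ddcx}\Phi_2$ and the mean measures are equal.*

*(ii) $\kappa$ is a positive measure, and there is a measurable family of point processes $(\Psi_{x,y})_{x,y\in S}$ such that*
$$\mathbb EF(\Phi_2)-\mathbb EF(\Phi_1)=\frac12\iint\mathbb E\big[D^2_{x,y}F(\Psi_{x,y})\big]\,\kappa(dx,dy)\qquad\text{for all }F\in\mathcal Q. \tag{4}$$

In particular, let $h:S\to\mathbb R^m$ be bounded and Borel with bounded support, and let $f\in C^2$ have bounded Hessian. With independent uniform variables $U,U'$ on $[0,1]$, (4) reads
$$\mathbb Ef(\Phi_2h)-\mathbb Ef(\Phi_1h)=\frac12\sum_{i,l}\iint h_i(x)h_l(y)\,\mathbb E\,\partial_i\partial_lf\big(\Psi_{x,y}h+Uh(x)+U'h(y)\big)\,d\kappa .$$
For such $f$ and $h$, the shot-noise inequality therefore extends to signed kernels with $h_i(x)h_l(y)\ge0$ for $\kappa$-a.e. $(x,y)$. Applied to indicators, (4) bounds the total variation distance between the restrictions to a bounded $B$ by $\operatorname{Var}\Phi_2(B)-\operatorname{Var}\Phi_1(B)$.

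For shot noise itself, no upper growth bound is needed.

**Theorem 3.** *Let $\Lambda_1\le_\star\Lambda_2$, let $h:S\to[0,\infty]^m$ be Borel, and suppose $V_j=\Lambda_jh$ is a.s. finite. Let $f:\mathbb R^m\to\mathbb R$ be Borel and of class $\star$, with $f(V_j)$ integrable and*
$$\mathbb E\sup_{0\le v\le V_j}f^-(v)<\infty\qquad(j=1,2). \tag{5}$$
*Then $\mathbb Ef(V_1)\le\mathbb Ef(V_2)$. Condition (5) is automatic if the $V_j$ have finite means, if $f$ is monotone, if $f$ is bounded below on $\mathbb R_+^m$, or if $m=1$.*

This contains the theorem of [1] for finite-valued fields.

Section 7 shows that these results are sharp in the following respects.

- Baire class 1 cannot be replaced by class 2 in Theorem 1(b). So the two definitions of the dcx order proposed in [1] are different.
- Theorem 1(a) fails for general random measures.
- The moment in (3) cannot be replaced by the corresponding weak moment.
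- Condition (5) cannot be omitted.

I do not know whether Theorem 1(c) extends to all functionals of Baire class 1.

The proof in [1] uses a lemma, attributed there to [10], which says that the dcx order is closed under weak convergence together with convergence of means. Example C shows that this lemma is false. We do not use it, so Theorem 3 also repairs that proof.

## 2. Elementary facts

**Lemma 4.** *A Lipschitz function of class $\star$ on $\mathbb N_0^m$ or $\mathbb R_+^m$ extends to a continuous function of class $\star$ on $\mathbb R^m$. It may therefore be used in (2).*

*Proof.* To pass from $\mathbb N_0^m$ to $\mathbb R_+^m$, use the multilinear interpolation
$$t\mapsto\mathbb Ef(\lfloor t_1+U_1\rfloor,\dots,\lfloor t_m+U_m\rfloor),$$
with independent $U_i$ uniform on $[0,1)$. It preserves supermodularity, separate convexity, monotonicity and the Lipschitz property.

To pass from $\mathbb R_+^m$ to $\mathbb R^m$, use $f(t^+)+K\sum_it_i^-$. Here $K=0$ if $\star=\mathrm{idcx}$, and $K$ is the Lipschitz constant otherwise. This function is supermodular, separately convex, and has the required monotonicity. ∎

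We use two further facts. First, expanding both sides gives
$$D^2_{x,y}(FG)(\mu)=F(\mu+\delta_x+\delta_y)D^2_{x,y}G(\mu)+D_yF(\mu+\delta_x)D_xG(\mu)+D_xF(\mu+\delta_y)D_yG(\mu)+G(\mu)D^2_{x,y}F(\mu). \tag{6}$$
So products of non-negative ddcx functionals on $\mathbf N_f(B)$ are ddcx.

Second, if $H\ge0$ is decreasing, then (1) holds for $H$ whenever $H(\mu+a)=0$ or $H(\mu+b)=0$. To prove that such an $H$ is dcx, we need only check (1) when both values are positive. In particular, if $F$ is ddcx, then so are $(F+M)^+$ and $\max(F,-M)$.

## 3. Finite point processes

Let $B$ be a non-empty standard Borel space. Call a functional on $\mathbf N_f(B)$ *simple* if it has the form $g(\mu(A_1),\dots,\mu(A_m))$, where the $A_i$ are non-empty Borel sets partitioning $B$ and $g:\mathbb N_0^m\to\mathbb R$ has finite support. A simple dcx functional is decreasing, because a convex sequence that is eventually zero is decreasing.

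The next proposition is the step that removes continuity assumptions. It is an infinite-dimensional version of the duality between the supermodular order and elementary transfers on a finite grid [8]. See [9] for an analogue for the convex order in $\mathbb R^d$.

**Proposition 5.** *Let $\sigma$ be a finite signed measure on $\mathbf N_f(B)$ with $\sigma G\ge0$ for all simple dcx $G$. Then there is a positive measure $\gamma$ on $\mathbf N_f(B)\times B^2$, symmetric in $(x,y)$ and finite on each level $\{|\mu|=r\}$, such that*
$$\sigma F=\int D^2_{x,y}F(\mu)\,\gamma(d\mu,dx,dy) \tag{7}$$
*for every bounded Borel $F$ that vanishes for large $|\mu|$. Consequently $\sigma H\ge0$ for every non-negative Borel ddcx $H$.*

*Proof.* The statement involves only the Borel structure of $B$. By the Borel isomorphism theorem we may assume that $B$ is a closed subset of the Cantor set. Then
$$\Omega=\mathbf N_f(B)\times B^2=\bigsqcup_{r\ge0}(B^r/\mathfrak S_r)\times B^2$$
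is a countable disjoint union of compact metrizable spaces.

Let $\mathcal C$ be the vector space of simple functionals built from clopen partitions. For $G\in\mathcal C$ we have $D^2G\in C_c(\Omega)$. By hypothesis, $D^2G\ge0$ implies $\sigma G\ge0$. Applying this to $\pm G$ shows that $D^2G=0$ implies $\sigma G=0$. Thus $D^2G\mapsto\sigma G$ is a well-defined positive linear functional on the subspace $D^2\mathcal C$ of $C_c(\Omega)$.

Every element of $C_c(\Omega)$ is majorized by an element of this subspace, because
$$D^2_{x,y}(r+1-|\mu|)^+=\mathbf 1\{|\mu|=r\}. \tag{8}$$
By the Riesz–Kantorovich form of the Hahn–Banach theorem, a positive linear functional on a majorizing subspace has a positive linear extension. The Riesz representation theorem now gives a Radon measure $\gamma$ satisfying (7) on $\mathcal C$. We may symmetrize it in $(x,y)$.

Fix $L$. For $F$ supported in $\{|\mu|\le L\}$, each side of (7) is the integral of $F$ against a finite signed measure on that set. The two measures agree on the subsets whose indicators lie in $\mathcal C$. These subsets form an algebra generating the Borel $\sigma$-field, so the measures are equal. This proves (7).

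Finally, let $H\ge0$ be Borel and ddcx. It is bounded by $H(0)$. By (6), $H(\mu)(1-|\mu|/L)^+$ is dcx, so its $\sigma$-integral is non-negative by (7). Let $L\to\infty$. ∎

**Proposition 6.** *Let $\Phi_1,\Phi_2$ be a.s. finite point processes on $B$. Suppose that (2) holds for all Borel partitions of $B$ and all Lipschitz $f$ of class $\star$ on $\mathbb N_0^m$ for which both sides are finite. Let $F$ be Borel and of class $\star$ on $\mathbf N_f(B)$. Assume (3) for the $\Phi_j$, with $w=0$ if $\star=\mathrm{ddcx}$. Then $\mathbb EF(\Phi_1)\le\mathbb EF(\Phi_2)$.*

*Proof.* **Reduction.** The sets $\{w=0\}\cup\{1/n\le w\le n\}$ increase to $B$, and eventually contain any given finite configuration. The hypotheses pass to restrictions. By dominated convergence we may replace $B$ by one of these sets. After changing $C$, we may then assume that $w=\mathbf 1_A$ for a Borel set $A$.

**Truncation.** For an integer $L\ge1$ put
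$$M=C(1+5L)^p,\qquad \ell(\mu)=\frac{2M}{L}\big(\mu(A)-L\big).$$
Convexity of $k\mapsto F(\mu+k\delta_x)$ gives
$$D_xF(\mu)\le \frac{F(\mu+k\delta_x)-F(\mu)}{k}.$$
For $x\notin A$, letting $k\to\infty$ yields $D_xF\le0$. For $x\in A$ and $\mu(A)\le4L$, taking $k=L$ yields $D_xF(\mu)\le2M/L$.

Hence $F-\ell$ is decreasing on $\{\mu(A)\le4L\}$. It is non-positive when $2L\le\mu(A)\le4L$. Therefore
$$H=(F-\ell)^+\,\mathbf 1\{\mu(A)\le4L\}$$
is non-negative, decreasing, and zero when $\mu(A)\ge2L$.

If $H(\mu+a)$ and $H(\mu+b)$ are both positive, then $(\mu+a+b)(A)<4L$. In that case (1) for $H$ follows from (1) for $F-\ell$. By Section 2, $H$ is ddcx.

Put $F_L=H+\ell$. If $L\ge2\mu(A)$, then $\ell(\mu)\le-M\le F(\mu)$, so $F_L(\mu)=F(\mu)$. Moreover,
$$|F_L|\le|F|+\ell^+\le|F|+2\cdot6^pC\,\mu(A)^p .$$

Suppose now that a signed measure $\sigma$ satisfies the hypothesis of Proposition 5, that $|\sigma|$ integrates $\mu(A)^p$, and that $\sigma$ annihilates the functions $1$ and $\mu(A)$. Then $\sigma F_L=\sigma H\ge0$, and dominated convergence gives $\sigma F\ge0$.

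**The cases dcx and ddcx.** Take $\sigma=\operatorname{Law}(\Phi_2)-\operatorname{Law}(\Phi_1)$. Simple dcx functionals are bounded, Lipschitz and decreasing, so Proposition 5 applies. In the dcx case, linear test functions show that $\sigma$ annihilates $\mu(A)$. In the ddcx case, $A$ is empty.

**The case idcx.** Here $D_xF=0$ for $x\notin A$, so we may assume $B=A$. Then $\beta=\mathbb E\Phi_2-\mathbb E\Phi_1$ is a finite positive measure. Define a finite signed measure by
$$\sigma G=\mathbb EG(\Phi_2)-\mathbb EG(\Phi_1)-\int\big(G(\delta_x)-G(0)\big)\,\beta(dx).$$
It annihilates $1$ and $|\mu|$, and $|\sigma|$ integrates $|\mu|^p$.

If $G$ is simple and dcx, then $\widetilde G(\mu)=G(\mu)-\int D_xG(0)\,\mu(dx)$ is a Lipschitz idcx function of the cell counts. Hence
$$\sigma G=\mathbb E\widetilde G(\Phi_2)-\mathbb E\widetilde G(\Phi_1)\ge0 .$$
It follows that $\sigma F\ge0$, that is,
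$$\mathbb EF(\Phi_2)-\mathbb EF(\Phi_1)\ge\int D_xF(0)\,\beta(dx)\ge0. \qquad ∎$$

## 4. Proof of Theorem 1

**Lemma 7.** *Let $F$ be dcx and of Baire class 1 on $\mathbf N_{\mathcal H}$ or $\mathbf M_{\mathcal H}$. Then $F(\mu_{B_n})\to F(\mu)$ for every $\mu$ in its domain and all Borel $B_n\uparrow S$.*

*Proof.* Put $B_0=\emptyset$, $C_k=B_k\setminus B_{k-1}$ and $t_n=\mu-\mu_{B_n}$. Fix $\nu\in\{0,\mu\}$. By dominated convergence, the map
$$\varepsilon\mapsto\nu+\sum_k\varepsilon_k\mu_{C_k}$$
is continuous on $\{0,1\}^{\mathbb N}$. Its composition with $F$ is of Baire class 1 on a compact metric space, so it has a point of continuity $\varepsilon$ by Baire's theorem.

Put $\beta_n^\nu=\nu+\sum_{k\le n}\varepsilon_k\mu_{C_k}$. Replacing all coordinates of $\varepsilon$ after the $n$th by $1$, or all of them by $0$, gives two sequences converging to $\varepsilon$. Therefore
$$F(\beta_n^\nu+t_n)-F(\beta_n^\nu)\to0 .$$
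Since $\beta_n^0\le\mu_{B_n}\le\beta_n^\mu$, condition (1) gives
$$F(\beta_n^0+t_n)-F(\beta_n^0)\le F(\mu)-F(\mu_{B_n})\le F(\beta_n^\mu+t_n)-F(\beta_n^\mu).$$
Both bounds tend to $0$. ∎

Let $\Pi_\mu$ denote a Poisson process with intensity measure $\mu$.

**Lemma 8.** *Let $F$ be dcx and upper semicontinuous on $\mathbf M_{\mathcal H}$, with $|F(\mu)|\le C(1+\mu w)^p$. Let $B$ be a bounded set on which $w\le c$. For $\mu\in\mathbf M_{\mathcal H}$ carried by $B$, put $T_kF(\mu)=\mathbb EF(\Pi_{k\mu}/k)$. Then*
$$T_kF(\mu)\to F(\mu),\qquad |T_kF(\mu)|\le C'(1+\mu w)^p,$$
*with $C'$ independent of $\mu$ and of $k\in\mathbb N$.*

*Proof.* The $r$th cumulant of $\Pi_{k\mu}w/k$ is $k^{1-r}\mu(w^r)\le c^{r-1}\mu w$. So, for an integer $q>p$,
$$\mathbb E(1+\Pi_{k\mu}w/k)^q\le C_{q,c}(1+\mu w)^q. \tag{9}$$
This proves the bound. It also shows that, for fixed $\mu$, the variables $F(\Pi_{k\mu}/k)$ are uniformly integrable.

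**Upper bound.** The topology of $\mathbf M_{\mathcal H}$ is generated by countably many maps $\nu\mapsto\nu h$, and each such $h$ is $\mu$-integrable. Realize $\Pi_{k\mu}$ as the sum of the first $k$ terms of an i.i.d. sequence of copies of $\Pi_\mu$. The strong law gives $\Pi_{k\mu}/k\to\mu$ a.s. in $\mathbf M_{\mathcal H}$. Upper semicontinuity and uniform integrability yield $\limsup_kT_kF(\mu)\le F(\mu)$.

**Lower bound.** Fix $k$. Take refining finite partitions $\mathcal P_n$ of $B$ that generate its Borel sets, and define
$$\Xi_n=\sum_{A\in\mathcal P_n:\ \mu(A)>0}\frac{\Pi_{k\mu}(A)}{k\mu(A)}\,\mu_A .$$
The coefficients are independent and have mean $1$. The function $(t_A)\mapsto F(\sum_A t_A\mu_A)$ on the orthant is locally bounded and, by (1), midpoint convex in each variable. It is therefore convex in each variable. Jensen's inequality, applied one variable at a time, gives $F(\mu)\le\mathbb EF(\Xi_n)$.

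For $h\in L^1(\mu)$, the $\mu$-averages of $h$ over the cells of $\mathcal P_n$ converge to $h$ $\mu$-a.e., by martingale convergence. The finitely many points of $\Pi_{k\mu}$ a.s. avoid the exceptional set. Hence $\Xi_n\to\Pi_{k\mu}/k$ a.s. in $\mathbf M_{\mathcal H}$.

Also $|F(\Xi_n)|\le C(1+c|\Pi_{k\mu}|/k)^p$, which is integrable. The reverse Fatou lemma and upper semicontinuity give $F(\mu)\le T_kF(\mu)$. ∎

*Proof of Theorem 1.* If $F$ is decreasing, monotone convergence allows us to replace it by $\max(F,-M)$. This functional is bounded and retains the class and the regularity of $F$. So we may assume (3) in all cases, with $w=0$ if $\star=\mathrm{ddcx}$.

(a) By Lemma 4, Proposition 6 applies to the restrictions of the processes to $B_n$. Let $n\to\infty$ and use dominated convergence, with dominating variables $C(1+\Lambda_jw)^p$.

(b) This follows from (a) and Lemma 7.

(c) A real upper semicontinuous function on a metrizable space is of Baire class 1. Choose bounded $B_n\uparrow S$ with $w$ bounded on each $B_n$. By Lemma 7 and dominated convergence, we may assume that both $\Lambda_j$ are carried by one such set $B$.

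Consider the Cox processes $\Phi_j=\Pi_{k\Lambda_j}$. Let $f$ be Lipschitz and of class $\star$ on $\mathbb N_0^m$. Put $g(t)=\mathbb Ef(N)$, where $N$ has independent Poisson coordinates with means $kt_i$. Writing $\Delta_i$ for forward differences,
$$\partial_ig=k\,\mathbb E\Delta_if(N),\qquad \partial_i\partial_lg=k^2\,\mathbb E\Delta_i\Delta_lf(N).$$
So $g$ is Lipschitz and of class $\star$ on $\mathbb R^m_+$. For a partition $(A_i)$ of $B$,
$$\mathbb E\big[f((\Phi_j(A_i))_i)\,\big|\,\Lambda_j\big]=g\big((\Lambda_j(A_i))_i\big).$$
By Lemma 4, the $\Phi_j$ satisfy the ordering hypothesis of Proposition 6. By (9), $\mathbb E(\Phi_jw)^p<\infty$.

Proposition 6, applied to $F(\cdot/k)$, now gives $\mathbb ET_kF(\Lambda_1)\le\mathbb ET_kF(\Lambda_2)$. Let $k\to\infty$, using Lemma 8 and dominated convergence. ∎

## 5. Proof of Theorem 2

Assume (ii). Taking $F(\mu)=\mu(A)$ gives equality of the mean measures. For a ddcx test function $f$, apply (4) to $\max(f,-M)$ evaluated at the counts, and let $M\to\infty$. This proves (i).

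Assume (i). Choose compact $B_n\uparrow S$ such that each bounded set lies in some $B_n$. Put $B_0=\emptyset$ and $C_n=B_n\setminus B_{n-1}$. Give each $C_n$ a compact zero-dimensional metrizable topology with the same Borel sets, and give $B_n$ the disjoint union topology.

Let $\sigma_n$ be the law of $(\Phi_2)_{B_n}$ minus the law of $(\Phi_1)_{B_n}$. Let $\Gamma_n$ be the set of all measures $\gamma$ satisfying the conclusion of Proposition 5 for $\sigma_n$. It is non-empty by (i), Lemma 4 and that proposition.

**Compactness.** By (8) and equality of means, every $\gamma\in\Gamma_n$ has
$$\gamma\{|\mu|=r\}=\sigma_n\big[(r+1-|\mu|)^+\big]=\sigma_n\big[(|\mu|-r-1)^+\big].$$
These numbers do not depend on $\gamma$, and they are summable because the second moments are finite. So $\Gamma_n$ is bounded and tight. It is weakly closed, since symmetry and (7) on $\mathcal C$ are closed conditions, and (7) on $\mathcal C$ implies (7) in full. Thus $\Gamma_n$ is weakly compact.

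**Extension of (7).** Let $F\in\mathcal Q$ depend only on $\mu_{B_n}$. Then $|DF(\mu)|=O(1+|\mu|)$ and $|F(\mu)|=O((1+|\mu|)^2)$.

Take a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $G_L(\mu)=\chi(|\mu|/L)$. We have $DG_L=O(L^{-1})$ and $D^2G_L=O(L^{-2})$, and both vanish for $|\mu|\ge2L$. By (6), $D^2(FG_L)$ is bounded uniformly in $L$. It converges pointwise to $D^2F$. Dominated convergence on both sides shows that (7) holds for $F$ and every $\gamma\in\Gamma_n$.

**Consistency.** Given $\gamma\in\Gamma_{n+1}$, restrict it to $\{x,y\in B_n\}$ and take its image under $\mu\mapsto\mu_{B_n}$. The result lies in $\Gamma_n$, as we see by applying the extended identity to functionals of $\mu_{B_n}$. This map $\Gamma_{n+1}\to\Gamma_n$ is continuous, because $B_n$ is clopen in $B_{n+1}$. An inverse limit of non-empty compact Hausdorff spaces is non-empty, so there is a consistent sequence $\gamma_n\in\Gamma_n$.

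As a measurable space, $\mathbf N=\prod_k\mathbf N_f(C_k)$. For each $n$, apply Kolmogorov's extension theorem to the restrictions of the $\gamma_m$, $m\ge n$, to $\{x,y\in B_n\}$. This gives finite measures on $\mathbf N\times B_n^2$ that are consistent in $n$. Together they define a symmetric measure $\gamma$ on $\mathbf N\times S^2$ with
$$\mathbb EF(\Phi_2)-\mathbb EF(\Phi_1)=\int D^2F\,d\gamma\qquad(F\in\mathcal Q).$$

Taking $F(\mu)=\mu(A)\mu(A')$ with $A,A'$ bounded gives $\kappa(A\times A')=2\gamma(\mathbf N\times A\times A')$. So $\kappa$ is positive, and disintegrating $\gamma$ over its marginal $\kappa/2$ gives (4). ∎

## 6. Proof of Theorem 3

Choose non-negative Borel step functions $h^k\uparrow h$ with bounded supports, and put $V_j^k=\Lambda_jh^k$. Let $W_j$ be the supremum in (5). Apply (1) at the origin with increments $V_j^k$ and $V_j-V_j^k$. This gives
$$-W_j\le f(V_j^k)\le f(V_j)+f(0)-f(V_j-V_j^k)\le f(V_j)+f(0)+W_j .$$
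So the variables $f(V_j^k)$ have a common integrable bound.

Each $V_j^k$ is the image of finitely many values $\Lambda_j(A_i)$ under a linear map with non-negative coefficients. Composition with such a map preserves the class $\star$. Hence (2) gives $\mathbb Ef(V_1^k)\le\mathbb Ef(V_2^k)$. Since $f$ is continuous, dominated convergence proves the inequality.

It remains to check the sufficient conditions for (5). By supermodularity and separate convexity, there is a constant $c$ such that, for $v\ge0$,
$$f(v)\ge f(0)+\sum_i\big(f(v_ie_i)-f(0)\big)\ge f(0)-c\sum_iv_i. \tag{10}$$
This settles the case of finite means. If $f$ is bounded below on the orthant, in particular if it is increasing, then $W_j$ is bounded. If $f$ is decreasing on the orthant, then $W_j=f^-(V_j)$. Finally, a convex function on $\mathbb R$ is, on $[0,\infty)$, either decreasing or bounded below. ∎

## 7. Sharpness

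In each example, (2) holds for every dcx test function, with $+\infty$ allowed. So the failures do not come from the convention that infinite expectations are ignored.

### A. Baire class 2 fails for point processes

On $\mathbb R$, let $\Phi_1$ have one independent uniform point in each interval $[n,n+1)$. Let $\Phi_2$ be a unit-rate Poisson process.

Then $\Phi_1\le_{\rm dcx}\Phi_2$, as observed in [2]. Indeed, only finitely many intervals enter (2). The expectation of a dcx test function is convex in the number of independent uniform points placed in each interval, so Jensen's inequality applies one interval at a time.

Define on $\mathbf M$
$$F(\mu)=\mathbf 1\Big\{\sup_{n\in\mathbb Z}\mu\big((n-1,n+1)\big)<\infty\Big\}.$$
Since $F(\mu+\nu)=F(\mu)F(\nu)$, the left side of (1) equals $F(\mu)(1-F(a))(1-F(b))\ge0$. So $F$ is bounded and ddcx. It is the indicator of an increasing union of vaguely closed sets, hence of Baire class 2. But
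$$\mathbb EF(\Phi_1)=1>0=\mathbb EF(\Phi_2).$$

### B. Borel measurability does not suffice for finite random measures

On $[0,1]$, let $\Lambda_1$ be Lebesgue measure and $\Lambda_2$ a unit-rate Poisson process. By Jensen's inequality, $\Lambda_1\le_{\rm dcx}\Lambda_2$.

The functional $F(\mu)=\mathbf 1\{\mu\text{ has no atoms}\}$ is multiplicative, hence ddcx as above. It is of Baire class 2, because the set of measures with an atom of size at least $1/n$ is closed. Again $\mathbb EF(\Lambda_1)=1>0=\mathbb EF(\Lambda_2)$.

This is a variant of Choquet's example showing that the barycentric formula, valid for affine functions of Baire class 1, fails in class 2 [14].

### C. Failure of the closure lemma, and sharpness of (3)

We use a staircase construction of the kind found in [13]. If $g$ is separately convex on $\mathbb R_+^2$, then
$$g(t,t)\le\tfrac12g(0,t)+\tfrac12g(2t,t)\le\tfrac12g(0,t)+\tfrac14g(2t,0)+\tfrac14g(2t,2t).$$
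Iterating,
$$g(1,1)\le\sum_{k=0}^{n-1}4^{-k}\Big(\tfrac12g(0,2^k)+\tfrac14g(2^{k+1},0)\Big)+4^{-n}g(2^n,2^n). \tag{11}$$
The weights sum to $1$, so the right side is $\mathbb Eg(Y^{(n)})$ for a random vector $Y^{(n)}$. Thus $(1,1)\le_{\rm dcx}Y^{(n)}$.

The $Y^{(n)}$ converge in law to a vector $Y$ that equals $(0,2^k)$ with probability $\frac12 4^{-k}$ and $(2^{k+1},0)$ with probability $\frac14 4^{-k}$, for $k\ge0$. All these vectors, including $Y$, have mean $(1,1)$. Yet the dcx function $(s,t)\mapsto st$ has $\mathbb EY_1Y_2=0<1$. **So the dcx order is not closed under weak convergence together with convergence of means.**

Now take $S=[0,3]$. Let $U,U'$ be uniform on $[0,1]$, and let $\mathbb P(R=2^k)=3\cdot4^{-k-1}$ for $k\ge0$. Take $U,U',R,Y$ independent. According to an independent fair coin, put either
$$\Phi_1=\delta_U+\delta_{U+2},\qquad \Phi_2=Y_1\delta_U+Y_2\delta_{U+2},$$
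or
$$\Phi_1=\Phi_2=R(\delta_U+\delta_{U'+2}).$$

We claim that $\Phi_1\le_{\rm dcx}\Phi_2$. Fix a dcx $f$ and sets $A_i$, and let $e(x)=(\mathbf 1_{A_i}(x))_i$. By (10), all the expectations exist in $(-\infty,\infty]$. If the second alternative contributes $+\infty$, both sides of (2) are infinite.

Otherwise, let $(a,b)$ be a value taken by $(e(U),e(U+2))$ with positive probability. By independence, $(e(U),e(U'+2))$ also takes this value with positive probability. So $g(s,t)=f(sa+tb)$ satisfies $\mathbb E|g(R,R)|<\infty$, and hence $4^{-n}g(2^n,2^n)\to0$. Then (11) gives $g(1,1)\le\mathbb Eg(Y)$. Averaging over $(a,b)$ proves the claim.

The functional $F(\mu)=\mu^{\otimes2}\{(x,y):y=x+2\}$ is idcx and upper semicontinuous, and $0\le F(\mu)\le|\mu|^2$. Also $\mathbb P(|\Phi_j|>t)=O(t^{-2})$. Nevertheless,
$$\mathbb EF(\Phi_1)=\tfrac12>0=\mathbb EF(\Phi_2).$$
So for $p=2$, all three parts of Theorem 1 fail if the $L^p$ condition is relaxed to weak $L^p$.

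### D. Condition (5) cannot be omitted

We adapt the two-Paul paradox of Csörgő and Simons [12]. See [11] for a related failure for the supermodular order.

Let $X,X'$ be i.i.d. with $\mathbb P(X=2^k)=2^{-k}$ for $k\ge1$. Put $Z=2X$ if $X=X'$, and $Z=\max(X,X')$ otherwise. For $k\ge2$,
$$\mathbb P(Z=2^k)=4^{1-k}+2\cdot2^{-k}(1-2^{1-k})=2^{1-k}.$$
So $Z$ has the law of $2X$. Moreover, $X+X'-Z=\min(X,X')\mathbf 1\{X\ne X'\}$ has mean $\sum_{k\ge1}2^k\cdot2\cdot4^{-k}=2$.

On $\mathbb N\times\{1,2,3\}$, let $\Phi_1$ occupy the first $X$, $X'$ and $Z$ sites of the three rows. Let $\Phi_2$ occupy the first $X$, $X$ and $2X$ sites. The occupation variables have the same Bernoulli marginals in both processes, and those of $\Phi_2$ are comonotone. Lorentz's inequality [10, Theorem 3.9.8], used here only on $\{0,1\}^n$, says that the comonotone coupling maximizes the expectation of every supermodular function. Hence $\Phi_1\le_{\rm dcx}\Phi_2$.

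Let $h_1$ be the indicator of the first two rows, $h_2$ that of the third, and $f(u,v)=u-v$. Both $f(V_j)$ are integrable, but
$$\mathbb Ef(V_1)=2>0=\mathbb Ef(V_2).$$
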